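\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{procl}[1]{\medskip\par\noindent{\bf #1.} \it}{\par\medskip}

\title{Marcinkiewicz' inequality for canonical integrals:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\mu$ be a non-negative measure on $\C$ with
\begin{equation}\label{conv}
\int \min\left(|\zeta|^{-1},|\zeta|^{-2}\right)d\mu(\zeta)<\infty ,
\end{equation}
and let
$$
u(z)=\int H(z/\zeta)\,d\mu(\zeta),\qquad H(z)=\log|1-z|+\re z,
$$
be its {\em canonical integral of genus one}. Write
$M(r,u)=\max_{|z|\le r}u(z)$ and $\mu(r)=\mu\{|\zeta|\le r\}$. From the
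{\em Levin--Tsuji counting function} $\n(r)=\mu\{|\im(1/\zeta)|\ge 1/r\}$
we form
$$
N(r)=r\int_0^r\frac{\n(t)}{t^2}\,dt+r^2\int_r^\infty\frac{\n(t)}{t^3}\,dt .
$$
The main theorem of Matsaev, Ostrovskii and Sodin \cite[Theorem~1]{MOS}
says that
\begin{equation}\label{MOS1}
M(r,u)\lesssim N(r)+r^2\int_r^\infty\frac{\m(t,u)}{t^2}\,dt ,
\end{equation}
where
\begin{equation}\label{prox}
\m(t,u)=\frac1{2\pi}\int_0^{2\pi}u^-(te^{i\theta}|\sin\theta|)\,
\frac{d\theta}{t\sin^2\theta}
\end{equation}
is the Tsuji proximity function. They showed that the case $u\ge0$ already
contains Marcinkiewicz' inequality for the Hilbert transform.

Their proof goes from Nevanlinna's representation in a half-disk to
Carleman's formula, and from there to Levin's formula. A lemma of Levin and
Ostrovskii then compares the Tsuji and Nevanlinna characteristics. The
survey \cite{MOS2} takes the same route, and we know of no other. When
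$u^-$ is controlled only on $\R$, a second and longer argument is used in
\cite{MOS}. It involves estimates in angles and a non-linear integral
inequality, and it loses a logarithmic factor. Question~7.4 of \cite{MOS2}
asks whether this loss can be avoided; as reported there, Grishin lowered
the power of the logarithm. A third argument treats integrals which
converge only as principal values.

We obtain all three theorems of \cite{MOS}, each in a stronger form, by
integrating one elementary inequality. In particular, the logarithmic
factor disappears. The proof has two steps.
\begin{itemize}
\item One weighted integral of $u(z)+u(-z)$ can be computed explicitly,
and it controls $\int\log(1+|\zeta|^{-2})\,d\mu$.
\item The latter quantity, together with $N(1)$, bounds $u$ in the unit
disk up to a linear term. This term cannot be large unless $u^-$ is large.
\end{itemize}
Only two classical definite integrals and Fubini's theorem are needed.

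The closest earlier argument is that of Matsaev and Sodin \cite[proof of
Theorem~5]{MS}. They integrate the even kernel $\log|1-x^2/\zeta^2|$ term
by term against a regularized power weight on $\R$, and get an estimate of
M.~Riesz' type. We use the same symmetrization, with a weight that singles
out one scale and works on the Levin--Tsuji circles as well as on $\R$.
With no weight at all, our computation would give the kernel of Levin's
formula (see \cite[Chapter~1]{GO}). Deriving estimates for conjugate
functions from a pointwise inequality with a subharmonic term is the method
of Pichorides \cite{P}, Cole (see \cite{G}) and Ess\'en \cite{E}; Lemma~1
below is an inequality of this kind.

\medskip\noindent{\em Notation.} We write $X\lesssim Y$ if $X\le CY$ with
an absolute constant $C$. Also, $u^-=\max(-u,0)$, and
$$
\psi(s)=\min(|s|,s^2),\qquad \varphi(s)=|s|-\log(1+|s|),\qquad
\omega(x)=\frac{x^2}{1+x^2}.
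$$
Both $\varphi(s)$ and $\log(1+s^2)$ lie between $0$ and $\psi(s)$.

\section{Main results}

In (\ref{MOS1}), any single value of the proximity function can replace
its average.

\begin{procl}{Theorem 1}
Every canonical integral $u$ of genus one satisfies
\begin{equation}\label{T1}
\mu(r)+M(r,u)\lesssim N(r)+r\,\m(t,u),\qquad 0<r\le t<\infty .
\end{equation}
In particular, (\ref{MOS1}) holds.
\end{procl}

To get (\ref{MOS1}), integrate (\ref{T1}) against the probability measure
$rt^{-2}dt$ on $(r,\infty)$.\footnote{In the arXiv text of \cite{MOS}, the
factor $1/t$ in (\ref{prox}) is missing from the definition of $\m$,
though it is present in Lemma~4 there. Theorem~1 also covers the literal
reading. The last term of (\ref{MOS1}) then becomes
$r^2\int_r^\infty\m(t,u)\,dt/t$, and if this is finite, then
$\inf_{t\ge r}\m(t,u)=0$.}

The next estimate involves $u^-$ only on the real axis. Put
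$$
\delta(t)=\n(t)+u^-(t)+u^-(-t),\qquad
D(r)=r\int_0^r\frac{\delta(t)}{t^2}\,dt
+r^2\int_r^\infty\frac{\delta(t)}{t^3}\,dt .
$$

\begin{procl}{Theorem 2}
Every canonical integral $u$ of genus one satisfies
$$
\mu(r)+M(r,u)\lesssim D(r),\qquad 0<r<\infty .
$$
\end{procl}

If $u\ge0$ on $\R$, then $D=N$, so the answer to
\cite[Question~7.4]{MOS2} is affirmative. Theorem~2 of \cite{MOS} is the
estimate
$$
M(r,u)\lesssim
r^2\left[\int_r^\infty\frac{\sqrt{\delta^*(t)}}{t^2}\,dt\right]^2,
\qquad
\delta^*(r)=D(r)+r^2\int_r^\infty\frac{\delta(t)}{t^3}\log\frac tr\,dt .
$$
It follows from ours. Indeed,
$D(r)=\int_0^\infty\psi(r/t)\,\delta(t)\,dt/t$ is non-decreasing, so that
$\delta^*(t)\ge D(r)$ for $t\ge r$.

Finally, (\ref{conv}) can be relaxed at the origin.

\begin{procl}{Theorem 3}
Suppose that $\mu\ge0$, that $\int\min(1,|\zeta|^{-2})\,d\mu<\infty$, and
that $\int_{\varepsilon<|\zeta|\le1}\zeta^{-1}d\mu$ has a finite limit as
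$\varepsilon\to0$. Put
$$
u(z)=\lim_{\varepsilon\to0}\int_{|\zeta|>\varepsilon}H(z/\zeta)\,d\mu(\zeta),
\qquad B=\limsup_{r\to0}\frac{\mu(r)}r .
$$
Then $M(r,u)\lesssim D(r)+Br$ for $0<r<\infty$.
\end{procl}

Dividing by $r$ gives Theorem~3 of \cite{MOS}:
$$
\sup_{r>0}\frac{M(r,u)}r\lesssim\int_0^\infty\frac{\delta(t)}{t^2}\,dt+B .
$$

\section{Auxiliary Lemmas}

For $a=\alpha+i\beta\in\C$ and $0\le y\le1$, consider the absolutely
convergent integral
$$
K_y(a)=\frac1\pi\int_\R\log\left|1-\frac{a^2}{(x+iy)^2}\right|\omega(x)\,dx .
$$

\begin{procl}{Lemma 1}
For these $a$ and $y$,
\begin{equation}\label{key}
\log(1+|a|^2)\le 11\,\psi(\beta)-5K_y(a).
\end{equation}
\end{procl}

\noindent{\em Proof:} For $c=p+iq$, we have
\begin{gather*}
\lim_{T\to\infty}\frac1\pi\int_{-T}^T\log\left|1-\frac cx\right|dx=|q|,\\
\frac1\pi\int_\R\log\left|1-\frac cx\right|\frac{dx}{1+x^2}
=\frac12\log\left(p^2+(1+|q|)^2\right).
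\end{gather*}
In the first formula we may take $p=0$, since a real shift of $c$ changes
the integral by $o(1)$, and then integrate by parts. The second is
Poisson's formula at $z=i$ for $\log|z-(p-i|q|)|$ and $\log|z|$. Since
$\omega(x)=1-(1+x^2)^{-1}$, subtraction gives
$$
\lim_{T\to\infty}\frac1\pi\int_{-T}^T\log\left|1-\frac cx\right|\omega(x)\,dx
=\varphi(q)-\frac12\log\left(1+\frac{p^2}{(1+|q|)^2}\right).
$$
Add these identities for $c=a-iy$ and $c=-a-iy$, and subtract twice the one
for $c=-iy$. The result is
\begin{equation}\label{K}
\begin{split}
K_y(a)={}&\bigl[\varphi(y+\beta)+\varphi(y-\beta)-2\varphi(y)\bigr]\\
&-\frac12\sum_{\pm}\log\left(1+\frac{\alpha^2}{(1+|y\pm\beta|)^2}\right).
\end{split}
\end{equation}
Since $\varphi'(s)=s/(1+|s|)$, we have $|\varphi'|\le1$ and
$0\le\varphi''\le1$. Hence the square bracket is at most
$\min(2|\beta|,\beta^2)\le2\psi(\beta)$. Moreover,
$(1+|y\pm\beta|)^2\le(2+|\beta|)^2\le5(1+\beta^2)$, and
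$5\log(1+s/5)\ge\log(1+s)$ for $s\ge0$. Therefore
\begin{align*}
5K_y(a)&\le10\,\psi(\beta)-\log\left(1+\frac{\alpha^2}{1+\beta^2}\right)\\
&=10\,\psi(\beta)+\log(1+\beta^2)-\log(1+|a|^2),
\end{align*}
and (\ref{key}) follows. $\Box$

\begin{procl}{Lemma 2}
Let $u$ be a canonical integral of genus one, let $0\le y\le1$, and put
$$
J_y=\frac1\pi\int_\R\left[u^-\Bigl(\frac1{x+iy}\Bigr)
+u^-\Bigl(\frac{-1}{x+iy}\Bigr)\right]\omega(x)\,dx .
$$
Then $\mu(1)+M(1,u)\lesssim N(1)+J_y$.
\end{procl}

\noindent{\em Proof:} Let $\nu$ be the image of $\mu$ under the map
$\zeta\mapsto 1/\zeta=a=\alpha+i\beta$. Then $u(z)=\int H(za)\,d\nu(a)$,
and (\ref{conv}) says that $\int\psi(|a|)\,d\nu<\infty$. So the integrals
$$
A=\int\psi(\beta)\,d\nu,\qquad L=\int\log(1+|a|^2)\,d\nu,\qquad
\gamma=\int_{|a|>1}\alpha\,d\nu
$$
are finite. Clearly $\mu(1)\log2\le L$, and the substitution $s=1/t$ gives
$$
N(1)=\int_0^\infty\nu\{|\beta|\ge s\}\min(s,1)\,ds\ge A/2 .
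$$
It is thus enough to bound $L$ and $M(1,u)$ by a multiple of $A+J_y$.

\smallskip\noindent{\em Step 1.} Since $H(z)+H(-z)=\log|1-z^2|$,
$$
\int K_y\,d\nu=\frac1\pi\int_\R\left[u\Bigl(\frac1{x+iy}\Bigr)
+u\Bigl(\frac{-1}{x+iy}\Bigr)\right]\omega(x)\,dx\ge-J_y .
$$
Fubini's theorem applies because the positive part of the integrand is
integrable. Indeed, $\log^+|1-a^2/(x+iy)^2|\le\log(1+|a|^2/x^2)$, and by
(\ref{K}),
\begin{equation}\label{fub}
\frac1\pi\int_\R\log\left(1+\frac{|a|^2}{x^2}\right)\omega(x)\,dx
=K_0(i|a|)=2\varphi(|a|)\le2\psi(|a|).
\end{equation}
Integrating (\ref{key}) against $\nu$, we conclude that
\begin{equation}\label{L}
L\le11A+5J_y .
\end{equation}

\noindent{\em Step 2.} Let $|z|\le1$. If $|a|\le1$, then
$$
H(za)=\tfrac12\log\left(1-2\re(za)+|za|^2\right)+\re(za)
\le\tfrac12|a|^2\le\log(1+|a|^2).
$$
If $|a|>1$, we use $|\beta|\le\psi(\beta)+\frac14$ to get
$$
H(za)\le\log(1+|a|)+|\beta|+\alpha\re z
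\le2\log(1+|a|^2)+\psi(\beta)+\alpha\re z .
$$
Hence
\begin{equation}\label{lin}
u(z)\le2L+A+\gamma\re z,\qquad |z|\le1 .
\end{equation}
For $1\le x\le2$, the two points $z=\pm1/(x+iy)$ satisfy $|z|\le1$ and
$|\re z|\ge x/(x^2+1)\ge2/5$. At one of them $\gamma\re z\le0$, and there
(\ref{lin}) gives $\frac25|\gamma|\le2L+A+u^-(z)$. We integrate over
$1\le x\le2$, where $\omega\ge1/2$, and find that
$$
\tfrac25|\gamma|\le2L+A+2\pi J_y .
$$
Now (\ref{lin}) yields
\begin{equation}\label{M}
M(1,u)\lesssim L+A+J_y ,
\end{equation}
which together with (\ref{L}) proves the lemma. $\Box$

\section{Proof of Theorems 1 and 2}

All three theorems are invariant under the dilation $u(z)\mapsto u(rz)$,
so from now on $r=1$.

Let $t\ge1$ and $y=1/t$. The substitution $x=-t^{-1}\cot\theta$ turns
$d\theta/(t\sin^2\theta)$ into $dx$. It turns $te^{i\theta}|\sin\theta|$
into $-1/(x+iy)$ for $0<\theta<\pi$, and into $1/(x+iy)$ for
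$\pi<\theta<2\pi$. As $\omega\le1$, we get $J_y\le2\,\m(t,u)$, and Lemma~2
gives Theorem~1.

For $y=0$, the substitution $t=1/|x|$ shows that
$$
J_0=\frac2\pi\int_0^\infty\frac{u^-(t)+u^-(-t)}{t^2(1+t^2)}\,dt .
$$
Thus $N(1)+J_0\le D(1)$, and Lemma~2 gives Theorem~2. $\Box$

\section{Proof of Theorem 3}

We may assume that $D(1)$ and $B$ are finite. We follow the proof of
Lemma~2 with $y=0$. The function $g(s)=s\,\nu\{|a|\ge s\}$ is integrable
over $(0,T)$ for every $T<\infty$, and $\limsup_{s\to\infty}g(s)=B$. Hence
the quantities
$$
L_R=R\int\log\left(1+\frac{|a|^2}{R^2}\right)d\nu
=\int_0^\infty\frac{2R\,g(s)}{R^2+s^2}\,ds
$$
are finite, and $\limsup_{R\to\infty}L_R\le\pi B$. In particular,
$L=L_1<\infty$, so we still have $u(z)+u(-z)=\int\log|1-z^2a^2|\,d\nu$.
Step~2 is unchanged if $\gamma$ is understood as a principal value. Thus
(\ref{M}) holds.

In Step~1, fix $R>1$ and replace $\omega(x)$ by $\omega(x)-\omega(x/R)$,
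which lies between $0$ and $\omega(x)$. Then $K_0(a)$ is replaced by
$$
\widetilde K(a)=K_0(a)-RK_0(a/R).
$$
The integral in (\ref{fub}) becomes
$\widetilde K(i|a|)=2R\log(1+|a|/R)-2\log(1+|a|)$. This is $O(|a|^2)$ at
the origin and $O(\log|a|)$ at infinity, so it is $\nu$-integrable. As
before, Fubini's theorem gives $\int\widetilde K\,d\nu\ge-J_0$.

By (\ref{K}), $-K_0(a/R)\le\log(1+|a|^2/R^2)$. So (\ref{key}) implies
$$
\log(1+|a|^2)\le11\,\psi(\beta)-5\widetilde K(a)
+5R\log\left(1+\frac{|a|^2}{R^2}\right).
$$
Integrating against $\nu$ and letting $R\to\infty$, we obtain
$L\le11A+5J_0+5\pi B$. By (\ref{M}), $M(1,u)\lesssim D(1)+B$. $\Box$

\end{document}
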